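\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PRO}{\mathbb{P}}
\newcommand{\ER}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Moving boundaries for asymptotically stable L\'evy processes:\\
a short proof by inserting jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aurzada and Kramm proved that an asymptotically $\alpha$-stable L\'evy process
with $\alpha<1$ has the same survival exponent for the boundaries
$1\pm t^\gamma$, $\gamma<1/\alpha$, as for a constant boundary. We give a short
proof of this result.

We insert one negative jump into each dyadic time interval. The new jumps
compensate the boundary along every path, and H\"older's inequality shows that
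they do not affect the exponent. The same argument treats both signs, removes the
technical assumptions of the original theorems, and covers boundaries of any
order smaller than the norming function.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}

Let $(X(t))_{t\geq0}$ be a L\'evy process and let $g:[0,\infty)\to\mathbb{R}$ be a
deterministic function, the moving boundary. We are interested in the decay of
\begin{align}\label{eqn:problem}
 \PRO\left(X(t)\leq g(t),\ 0\leq t\leq T\right),\qquad\text{as }T\to\infty.
\end{align}
When (\ref{eqn:problem}) equals $T^{-\delta+o(1)}$, one calls $\delta$ the
\textit{survival exponent}. The survey \cite{AurSim} gives background and
applications.

\medskip

For a \textit{constant} boundary the answer is classical (\cite{Rog}; see also
\cite{bertoin}, Theorem VI.18). If $X$ satisfies Spitzer's condition
$\PRO(X(t)>0)\to\rho\in(0,1)$ as $t\to\infty$, then for every fixed $x>0$
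\begin{align}\label{eqn:constant}
 \PRO\left(X(t)\leq x,\ t\leq T\right)=T^{-\rho+o(1)},\qquad\text{as }T\to\infty.
\end{align}
The problem is to decide which \textit{moving} boundaries preserve this exponent.
For Brownian motion, an integral test in \cite{Uch} shows that $1\pm t^\gamma$
does so when $\gamma<1/2$.

Following \cite{AK}, we write $X\in\mD(\alpha,\rho)$ if, for some positive
function $c$,
\begin{align*}
 \frac{X(t)}{c(t)}\overset{d}{\longrightarrow}Z(1),\qquad\text{as }t\to\infty,
\end{align*}
where $Z$ is a strictly $\alpha$-stable L\'evy process with $\PRO(Z(1)>0)=\rho$.
We always take $\rho\in(0,1)$. Then $c$ is regularly varying with index $1/\alpha$
(see \cite{feller}). Moreover $Z(1)$ has no atoms, so Spitzer's condition holds
and (\ref{eqn:constant}) is available.

We call a function $f:[0,\infty)\to[0,\infty)$ \textit{admissible} if it is
continuous and strictly increasing, $f(0)=0$, and $f(t)/c(t)\to0$ as
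$t\to\infty$. The main example is
\begin{align*}
 f(t)=t^\gamma\qquad\text{with }0<\gamma<1/\alpha.
\end{align*}

We begin with \textit{decreasing boundaries}. Aurzada, Kramm and Savov \cite{AKS}
treated $1-t^\gamma$ for $\gamma<1/2$. Aurzada and Kramm (\cite{AK}, Theorem~1)
reached all $\gamma<1/\alpha$ for $X\in\mD(\alpha,\rho)$ with $\alpha<1$. They
assumed that the left tail of the L\'evy measure has a regularly varying density
and that $\limsup_{t\to0^+}\PRO(X(t)\geq0)<1$. Their result is contained in the
following one.

\begin{thm}\label{thm:decreasing}
Let $X\in\mD(\alpha,\rho)$ with $\rho\in(0,1)$. Suppose either that
$\alpha\in(0,1)$, or that $\alpha\in[1,2)$ and $Z$ has negative jumps. Then, for
every admissible $f$,
\begin{align*}
 \PRO\left(X(t)\leq1-f(t),\ t\leq T\right)=T^{-\rho+o(1)},
 \qquad\text{as }T\to\infty.
\end{align*}
In particular, this holds for $f(t)=t^\gamma$ with $0<\gamma<1/\alpha$.
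\end{thm}

For \textit{increasing boundaries} $1+t^\gamma$, the range $\gamma<\rho$ is due to
\cite{GreNov} and the range $\gamma<1/2$ to \cite{AKS}. Theorem~2 of \cite{AK}
covers $\gamma<1/\alpha$ when $\alpha<1$ and the right tail of the L\'evy measure
has a regularly varying density. Again, no density is needed.

\begin{thm}\label{thm:increasing}
Let $X$ be as in Theorem \ref{thm:decreasing}. Then, for every admissible $f$,
\begin{align*}
 \PRO\left(X(t)\leq1+f(t),\ t\leq T\right)=T^{-\rho+o(1)},
 \qquad\text{as }T\to\infty.
\end{align*}
In particular, this holds for $f(t)=t^\gamma$ with $0<\gamma<1/\alpha$.
\end{thm}

The point of this note is the proof, so let us compare it with the existing ones.
In \cite{AK}, a subordinator depending on $T$ is split off from $X$. The constant
boundary problem then has to be solved again for the $T$-dependent remainder, by
means of ladder processes, a local limit theorem and a large deviation estimate.
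For asymptotically stable random walks, Denisov and Wachtel \cite{DW} obtained
exact asymptotics under integral tests. Denisov, Sakhanenko and Wachtel
\cite{DSW} then showed that the survival probability is regularly varying for
boundaries of order $o(c)$. These conclusions are more precise than ours, and we
do not recover them. Their proofs rest on the harmonicity of the ladder height
renewal function and on constant boundary asymptotics that are uniform in the
level.

Here fluctuation theory enters only through (\ref{eqn:constant}) at fixed levels,
which is also the starting point of \cite{AK}. The passage from constant to moving
boundaries needs an elementary identity for the Poisson distribution and one
application of H\"older's inequality.

\begin{rem}
Several ingredients are borrowed. Compensating the boundary by jumps is the idea
behind both \cite{AKS} and \cite{AK}. The closest argument is that of \cite{AKS},
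where a Girsanov transform adds small negative jumps. Their fluctuations create a
new boundary, and the step is iterated about $\ln\ln T$ times. Combining a change
of measure with H\"older's inequality to preserve a survival exponent was done for
Gaussian processes by Aurzada and Dereich \cite{AD}. Identity (\ref{eqn:density})
below is a case of the Mecke formula (\cite{LP}, Chapter~4) and expresses the
insertion tolerance of Poisson processes (cf.\ \cite{HS}). What we add is the
choice of perturbation: exactly one large jump per dyadic interval. It dominates
the boundary with probability one, so no fluctuations remain to be controlled.
\end{rem}

\begin{rem}
Asymptotic stability is used only to obtain (\ref{eqn:constant}) and the tail
condition (\ref{eqn:tail}) below. Consequently, let $X$ be any L\'evy process that
satisfies (\ref{eqn:constant}) for all $x>0$ with some exponent $\delta\geq0$ in
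place of $\rho$, and whose L\'evy measure has a regularly varying left tail with
index $-\beta<0$. Then the boundaries $1\pm t^\gamma$ with $0<\gamma<1/\beta$ also
have survival exponent $\delta$. For such tails, this confirms the sufficiency of
$\gamma<1/\beta$ conjectured in Section~1.2 of \cite{AKS}.
\end{rem}

We denote the L\'evy measure of $X$ by $\nu$ and its left tail by
$\nu_-(x):=\nu((-\infty,-x))$, $x>0$. Two standard facts will be used.
\begin{itemize}
\item[(F1)] The points $(t,\Delta X(t))$ with $\Delta X(t)\neq0$ form a Poisson
point process with intensity $\Lambda(\dd t,\dd x):=\dd t\,\nu(\dd x)$. If
$\Lambda(B)<\infty$, then the points in $B$ are independent of the process
obtained from $X$ by subtracting the corresponding jumps (L\'evy--It\^o
decomposition, \cite{sato}, Theorem~19.2).
\item[(F2)] If infinitely divisible laws with L\'evy measures $\nu_j$ converge
weakly to a law with L\'evy measure $\nu_\infty$, then
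$\int h\,\dd\nu_j\to\int h\,\dd\nu_\infty$ for every bounded continuous $h$ that
vanishes near zero (\cite{sato}, Theorem~8.7).
\end{itemize}

Section \ref{sec:decreasing} describes the insertion of jumps, states two lemmas
and deduces Theorem \ref{thm:decreasing}. Section \ref{sec:increasing} obtains
Theorem \ref{thm:increasing} from the same construction. The lemmas are proved in
Section \ref{sec:lemmas}.

\section{Proof of Theorem \ref{thm:decreasing}}\label{sec:decreasing}

Since $f\geq0$, the upper bound follows from (\ref{eqn:constant}). For the lower
bound we first record that, by time $t$, the process typically makes many negative
jumps of size greater than $f(t)$.

\begin{lemma}\label{lem:tail}
For $X$ and $f$ as in Theorem \ref{thm:decreasing},
\begin{align}\label{eqn:tail}
 t\,\nu_-(f(t))\to\infty,\qquad\text{as }t\to\infty.
\end{align}
\end{lemma}

One more such jump should therefore be hard to detect. Choose $t_0>0$ with
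$f(2t_0)\leq\frac12$, and for $k\geq1$ put
\begin{align*}
 t_k:=2^kt_0,\qquad B_k:=(t_{k-1},t_k]\times(-\infty,-f(t_{k+1})),
\end{align*}
and
\begin{align*}
 \lambda_k:=\Lambda(B_k)=\tfrac14\,t_{k+1}\,\nu_-(f(t_{k+1})).
\end{align*}
Each $\lambda_k$ is finite because $f(t_{k+1})>0$. By (\ref{eqn:tail}) we have
$\lambda_k\to\infty$. As $\nu_-\circ f$ is non-increasing, (\ref{eqn:tail}) also
shows that each $\lambda_k$ is positive.

Let $\mu_k$ be the probability measure $\Lambda(\,\cdot\cap B_k)/\lambda_k$. Take
random points $(\tau_k,\xi_k)$ with laws $\mu_k$, independent of each other and of
$X$. Let $n=n(T)$ be the least positive integer with $t_{n+1}\geq T$, so that
$n=O(\ln T)$, and define
\begin{align*}
 Y_T(t):=X(t)+\sum_{k=1}^n\xi_k\ind_{\{\tau_k\leq t\}},\qquad t\geq0.
\end{align*}
Almost surely,
\begin{align}\label{eqn:pathwise}
 Y_T(t)\leq X(t)-f(t)+\tfrac12\qquad\text{for all }t\leq T.
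\end{align}
Indeed, all $\xi_k$ are negative. This settles the case $t\leq t_1$, where
$f(t)\leq\frac12$. If $t_k\leq t\leq t_{k+1}$ with $1\leq k\leq n$, then
$\tau_k\leq t$ and $\xi_k<-f(t_{k+1})\leq-f(t)$, so the $k$-th jump alone
suffices.

The second lemma bounds the cost of the inserted jumps.

\begin{lemma}\label{lem:cost}
For every integer $p\geq2$ there is a function $C_p$ with $C_p(T)=T^{o(1)}$, as
$T\to\infty$, such that
\begin{align*}
 \PRO(Y_T\in A)\leq C_p(T)\,\PRO(X\in A)^{1-1/p}
\end{align*}
for all $T>1$ and all measurable sets $A$ of c\`adl\`ag paths.
\end{lemma}

Fix $p\geq2$. Using (\ref{eqn:constant}), (\ref{eqn:pathwise}) and Lemma
\ref{lem:cost} in this order, we get
\begin{align*}
 T^{-\rho+o(1)}&=\PRO\left(X(t)\leq\tfrac12,\ t\leq T\right)\\
 &\leq\PRO\left(Y_T(t)\leq1-f(t),\ t\leq T\right)\\
 &\leq T^{o(1)}\,\PRO\left(X(t)\leq1-f(t),\ t\leq T\right)^{1-1/p}.
\end{align*}
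Hence $\PRO(X(t)\leq1-f(t),\ t\leq T)\geq T^{-\rho p/(p-1)+o(1)}$. Since $p$ can be
taken arbitrarily large, the lower bound follows. \qed

\section{Proof of Theorem \ref{thm:increasing}}\label{sec:increasing}

This time (\ref{eqn:constant}) gives the lower bound. For the upper bound, keep
the process $Y_T$ and fix $p\geq2$. By (\ref{eqn:pathwise}), Lemma \ref{lem:cost}
and (\ref{eqn:constant}),
\begin{align*}
 \PRO\left(X(t)\leq1+f(t),\ t\leq T\right)
 &\leq\PRO\left(Y_T(t)\leq\tfrac32,\ t\leq T\right)\\
 &\leq T^{o(1)}\,\PRO\left(X(t)\leq\tfrac32,\ t\leq T\right)^{1-1/p}\\
 &=T^{-\rho(1-1/p)+o(1)}.
\end{align*}
Again $p$ can be taken arbitrarily large, which completes the proof. \qed

\section{Large negative jumps of a L\'evy process}\label{sec:lemmas}

We prove Lemma \ref{lem:tail} in Section \ref{sec:tail} and Lemma \ref{lem:cost}
in Section \ref{sec:cost}.

\subsection{The left tail of the L\'evy measure}\label{sec:tail}

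\begin{proof}[Proof of Lemma \ref{lem:tail}]
The limit process $Z$ has negative jumps. For $\alpha\geq1$ this is assumed. For
$\alpha<1$, a strictly stable process is the sum of its jumps (\cite{sato},
Theorem~14.7). Without negative jumps it would be zero or a stable subordinator,
and $\rho\in(0,1)$ excludes both. Thus the L\'evy measure of $Z$, which has no
atoms, has left tail $ax^{-\alpha}$ with some $a>0$.

The law of $X(t)/c(t)$ is infinitely divisible, and its L\'evy measure has left
tail $x\mapsto t\,\nu_-(xc(t))$. Fix $x>0$. Since $f(t)\leq xc(t)$ for large $t$,
(F2) gives
\begin{align*}
 \liminf_{t\to\infty}t\,\nu_-(f(t))\geq\lim_{t\to\infty}t\,\nu_-(xc(t))
 =ax^{-\alpha}.
\end{align*}
Now let $x\to0$.
\end{proof}

\subsection{The cost of inserting jumps}\label{sec:cost}

\begin{proof}[Proof of Lemma \ref{lem:cost}]
\textit{Step 1: The density of $Y_T$ with respect to $X$.}
The sets $B_1,\dots,B_n$ are disjoint and have finite intensity. By (F1) we may
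therefore realise $X$ as
\begin{align}\label{eqn:decomposition}
 X(t)=R(t)+\sum_{k=1}^n\sum_{i=1}^{N_k}\xi_{k,i}\ind_{\{\tau_{k,i}\leq t\}},
\end{align}
where $N_k$ is Poisson with mean $\lambda_k$, the points $(\tau_{k,i},\xi_{k,i})$,
$i\geq1$, have law $\mu_k$, and the process $R$, the numbers $N_k$ and the points
are all independent. Replacing every $N_k$ by $N_k+1$ in
(\ref{eqn:decomposition}) produces a process with the law of $Y_T$. The Poisson
weights satisfy
\begin{align*}
 \PRO(N_k+1=j)=\frac{j}{\lambda_k}\,\PRO(N_k=j),\qquad j=0,1,2,\dots
\end{align*}
For $m\in\{0,1,2,\dots\}^n$, let $X^{(m)}$ be the process
(\ref{eqn:decomposition}) with each $N_k$ replaced by $m_k$. Then
\begin{align}\label{eqn:density}
 \PRO(Y_T\in A)
 &=\sum_m\PRO(X^{(m)}\in A)\prod_{k=1}^n\frac{m_k}{\lambda_k}\,\PRO(N_k=m_k)
 \notag\\
 &=\ER\Bigl(\ind_{\{X\in A\}}\prod_{k=1}^n\frac{N_k}{\lambda_k}\Bigr).
\end{align}

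\textit{Step 2: H\"older's inequality.}
Since the $N_k$ are independent, H\"older's inequality applied to
(\ref{eqn:density}) gives the asserted bound with
\begin{align*}
 C_p(T):=\prod_{k=1}^na_k^{1/p},\qquad a_k:=\frac{\ER(N_k^p)}{\lambda_k^p}.
\end{align*}
A Poisson variable with mean $\lambda$ has $j$-th factorial moment $\lambda^j$, so
its $p$-th moment is a monic polynomial of degree $p$ in $\lambda$. As
$\lambda_k\to\infty$, the sequence $(a_k)$, which does not depend on $T$, tends to
$1$. Therefore
\begin{align*}
 \ln C_p(T)=\frac1p\sum_{k=1}^n\ln a_k=o(n)=o(\ln T),
\end{align*}
as required.
\end{proof}

\end{document}
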